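# A short proof of global existence for the bulk–surface Navier–Stokes–Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Knopf–Stange existence theorem for bulk–surface two-phase flow with unmatched densities and singular potentials. Each time step consists of one convex minimisation followed by one finite linear system. A single limit then gives a weak solution for all coupling parameters $K,L\in[0,\infty]$. The proof uses no fixed-point theorem, no Stokes theory and no earlier result on Cahn–Hilliard equations. The original statement contains a sign error. We correct it, and show by a counterexample that the correction is necessary.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with $C^2$ boundary $\Gamma$ and outer normal $n$. The model of Knopf and Stange [1] consists of the equations

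$$
\begin{aligned}
&\partial_t(\rho v)+\operatorname{div}\big(v\otimes(\rho v-\rho' m_\Omega\nabla\mu)\big)-\operatorname{div}(2\nu_\Omega Dv)+\nabla\pi=\mu\nabla\phi,\qquad \operatorname{div}v=0,\\
&\partial_t\phi+\operatorname{div}(\phi v)=\operatorname{div}(m_\Omega\nabla\mu),\qquad\mu=-\Delta\phi+F'(\phi)
\end{aligned}
$$

in $\Omega$, and

$$
\begin{aligned}
&\partial_t(\sigma w)+\operatorname{div}_\Gamma\big(w\otimes(\sigma w-\sigma'm_\Gamma\nabla_\Gamma\theta)\big)-\operatorname{div}_\Gamma(2\nu_\Gamma D_\Gamma w)+\nabla_\Gamma\pi_\Gamma\\
&\qquad=\theta\nabla_\Gamma\psi-2\nu_\Omega(Dv\,n)_{\tan}-\gamma w-\tfrac12(\rho'+\beta\sigma')(m_\Omega\partial_n\mu)\,w,\qquad \operatorname{div}_\Gamma w=0,\\
&\partial_t\psi+\operatorname{div}_\Gamma(\psi w)=\operatorname{div}_\Gamma(m_\Gamma\nabla_\Gamma\theta)-\beta m_\Omega\partial_n\mu,\qquad\theta=-\Delta_\Gamma\psi+G'(\psi)+\alpha\partial_n\phi,\\
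&v=w,\qquad v\cdot n=0,\qquad K\partial_n\phi=\alpha\psi-\phi,\qquad Lm_\Omega\partial_n\mu=\beta\theta-\mu
\end{aligned}
$$

on $\Gamma$. The densities $\rho(\phi)$ and $\sigma(\psi)$ are affine, with slopes $\rho'$ and $\sigma'$.

### Previous proofs

I know of two proofs that global weak solutions exist.

1. Knopf and Stange [1, Theorem 4.2] treat constant mobilities. They develop regularity and spectral theory for a bulk–surface Stokes operator, and solve a semi-Galerkin scheme by Schauder's theorem. Well-posedness of the convective Cahn–Hilliard subsystem is imported from [3, 4]. The case $L=0$ needs a second limit.

2. Stange [2] allows non-degenerate mobilities. He adapts the implicit scheme of Abels, Depner and Garcke [5], whose steps are coupled nonlinear problems, solved in [5] by the Leray–Schauder principle. He imports a characterisation of the subdifferential of the free energy and regularises the initial data. The case $K=0$ needs a second limit, based on Mosco convergence.

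### What is new

The proof below needs none of these ingredients. It rests on three observations.

- If the phase field is transported by the *previous* velocity, the time step decouples. The velocity step is then linear and positive definite on any finite-dimensional space of test fields.
- The phase step is an unconstrained convex minimisation over the *chemical potential*. One inequality, Lemma 3, gives both its solvability and the uniform bound on that potential. The cases $K=0$ and $L=0$ are included directly.
- The approximations converge at *every* time. This gives the initial conditions, weak continuity and the energy inequality at once.

The proof also gives slightly more than [1]. It allows variable mobilities, as in [2], and vanishing friction. It drops the hypothesis $\alpha\beta|\Omega|+|\Gamma|\ne0$. Its condition on the initial masses is necessary as well as sufficient.

Several ideas are borrowed. Decoupled schemes for unmatched densities come from numerical analysis [6, 7], as does convex splitting [8]. The use of a dominating boundary potential follows [9], and the statement of Lemma 2 is essentially known (see [2]). Lemma 3 is a dual form of the mean-value estimate of [10]. The compactness argument is in the style of Hopf [11].

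Sections 3–5 contain the whole proof. Section 6 only justifies the sign correction.

## 2. The theorem

### Notation

We regard a bulk–surface pair as one function $f=(f_\Omega,f_\Gamma)$ on the disjoint union $X=\Omega\sqcup\Gamma$, with $\int_Xf=\int_\Omega f_\Omega+\int_\Gamma f_\Gamma$. Thus $L^p$, $H^1$ and $W^{1,p}$ denote product spaces, with no trace condition. The inner product and norm of $L^2$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

Products, the gradient $\nabla$ and the symmetric gradient $D$ act separately on $\Omega$ and $\Gamma$. For tangential fields on $\Gamma$, the gradient is the covariant one. Put

$$u=(v,w),\quad \Phi=(\phi,\psi),\quad M=(\mu,\theta),\quad \varrho=(\rho,\sigma),\quad W=(F,G),\quad \nu=(\nu_\Omega,\nu_\Gamma),\quad m=(m_\Omega,m_\Gamma).$$

For $Z\in H^1$ let $[Z]_\alpha=\alpha Z_\Gamma-Z_\Omega|_\Gamma$, and define $[Z]_\beta$ likewise. Let $\chi(r)=1/r$ for $0<r<\infty$, and $\chi(0)=\chi(\infty)=0$. The scalar fields lie in

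$$V_K=\{\eta\in H^1:[\eta]_\alpha=0\text{ if }K=0\},\qquad V_L=\{Z\in H^1:[Z]_\beta=0\text{ if }L=0\},$$

and we set $\mathcal C=\{\eta\in V_K:|\eta|\le1\}$. The velocity spaces are

$$
\begin{gathered}
\mathbf H=\{u\in L^2:\ w\cdot n=0,\ \langle u,\nabla Z\rangle=0\ \text{ for all }Z\in H^1\},\\
\mathbf V=\{u\in\mathbf H\cap H^1:v|_\Gamma=w\},\qquad \mathbf Y=\mathbf V\cap W^{1,4}.
\end{gathered}
$$

Define the forms and energies

$$
\begin{aligned}
a(\Phi,\eta)&=\langle\nabla\Phi,\nabla\eta\rangle+\chi(K)\int_\Gamma[\Phi]_\alpha[\eta]_\alpha,\\
b_\Phi(M,Z)&=\langle m(\Phi)\nabla M,\nabla Z\rangle+\chi(L)\int_\Gamma[M]_\beta[Z]_\beta,\\
c_\Phi(u,z)&=\langle2\nu(\Phi)Du,Dz\rangle+\int_\Gamma\gamma(\phi,\psi)\,w\cdot z_\Gamma,\\
E_{\rm f}(\Phi)&=\tfrac12a(\Phi,\Phi)+\int_XW(\Phi),\qquad E(u,\Phi)=\tfrac12\int_X\varrho(\Phi)|u|^2+E_{\rm f}(\Phi).
\end{aligned}
$$

Finally, let

$$\omega=\tfrac12\chi(L)(\rho'-\beta\sigma'),\qquad |Z|_L^2=\|\nabla Z\|^2+\chi(L)\int_\Gamma[Z]_\beta^2,\qquad N=\{Z\in V_L:|Z|_L=0\}.$$

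Elements of $N$ are locally constant, so $N$ is finite-dimensional.

### Hypotheses

**(H1)** $K,L\in[0,\infty]$, $\alpha\in[-1,1]$ and $\beta\in\mathbb R$. The functions $\rho,\sigma$ are affine and positive on $[-1,1]$. If $L=0$, then $\rho'=\beta\sigma'$.

**(H2)** The functions $\nu_\Omega,\nu_\Gamma,m_\Omega,m_\Gamma$ are continuous and positive on $[-1,1]$. The function $\gamma$ is continuous and nonnegative on $[-1,1]^2$.

**(H3)** $W=W_1+W_2$, where $W_2$ is $C^1$ with Lipschitz derivative. The components $F_1,G_1\in C[-1,1]\cap C^2(-1,1)$ of $W_1$ are convex and vanish at $0$ together with their first derivatives. Moreover, $F_1'(s),G_1'(s)\to\pm\infty$ as $s\to\pm1$, and for some $\kappa\ge1$,

$$|F_1'(\alpha s)|\le\kappa\,(1+|G_1'(s)|)\qquad(|s|<1).$$

**Theorem.** *Assume (H1)–(H3). Let $T>0$, $u_0\in\mathbf H$ and $\Phi_0\in\mathcal C$, and suppose that*

$$\langle\Phi_0,Z\rangle<\int_X|Z|\qquad\text{for all }Z\in N\setminus\{0\}.\tag{1}$$

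*Then there exist*

$$
\begin{gathered}
u\in C_w([0,T];\mathbf H)\cap L^2(0,T;\mathbf V),\qquad M\in L^2(0,T;V_L),\\
\Phi\in C([0,T];L^2)\cap L^\infty(0,T;V_K)\cap H^1(0,T;V_L')
\end{gathered}
$$

*with $|\Phi|<1$ a.e., $W'(\Phi)\in L^2(0,T;L^2)$, $u(0)=u_0$ and $\Phi(0)=\Phi_0$, which have the following properties. Put $j=\varrho(\Phi)u-\varrho'm(\Phi)\nabla M$. For all $Z\in V_L$, $\eta\in V_K$ and $z\in\mathbf Y$,*

$$\frac d{dt}\langle\Phi,Z\rangle=\langle\Phi u,\nabla Z\rangle-b_\Phi(M,Z),\tag{2}$$

$$\langle M,\eta\rangle=a(\Phi,\eta)+\langle W'(\Phi),\eta\rangle,\tag{3}$$

$$\frac d{dt}\langle\varrho(\Phi)u,z\rangle=\langle u\otimes j,\nabla z\rangle+\omega\int_\Gamma[M]_\beta\,w\cdot z_\Gamma-c_\Phi(u,z)-\langle\Phi\nabla M,z\rangle\tag{4}$$

*in the sense of distributions on $(0,T)$. For every $t\in[0,T]$ we have $\Phi(t)-\Phi_0\perp N$ and*

$$E(u(t),\Phi(t))+\int_0^t\big(b_\Phi(M,M)+c_\Phi(u,u)\big)\le E(u_0,\Phi_0).\tag{5}$$

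### Comparison with the statement in [1]

*Test functions.* The space $\mathbf Y$ contains the test space $\mathbf V\cap H^2$ of [1], and $-\langle\Phi\nabla M,z\rangle=\langle M\nabla\Phi,z\rangle$. The right sides of (2) and (4) lie in $L^2(0,T;V_L')$ and $L^{8/7}(0,T;\mathbf Y')$, by the estimates in Section 5. Hence time-dependent test functions are admissible too.

*Masses.* The space $N$ always contains $(\beta,1)$, and it contains $(1,0)$ and $(0,1)$ if $L=\infty$. So $\Phi(t)-\Phi_0\perp N$ gives the conservation laws of [1]. Condition (1) is necessary, because (2) conserves $\langle\Phi,Z\rangle$ for $Z\in N$, while $|\Phi|<1$ a.e. It compares with the assumptions of [1] as follows.

- Let $L<\infty$, and let $\beta\neq0$ or $\Gamma$ be connected. Then $N=\mathbb R(\beta,1)$. The assumption in [1] is that $\langle\Phi_0,(\beta,1)\rangle=s(\beta^2|\Omega|+|\Gamma|)$ with $|s|<1$ and $|\beta s|<1$. This number has modulus less than $|\beta||\Omega|+|\Gamma|$, so (1) holds.
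- Let $L=\infty$ and let $\Gamma$ be connected. Then (1) says that both initial means lie in $(-1,1)$, as in [1].
- In the remaining cases, $\Gamma$ is disconnected and each component conserves its own mass. Then (1) also requires that $\psi_0$ is not identically $1$ or $-1$ on any component. This necessary condition is not stated in [1].

*The sign.* Test the two momentum equations with $z\in\mathbf Y$ and add them. The pressures drop out and the viscous boundary terms cancel. Integrating the bulk convective term by parts adds $\rho'\int_\Gamma m_\Omega\partial_n\mu\;w\cdot z_\Gamma$ to the right side. The total flux term on the right is therefore

$$\Big(\rho'-\tfrac12(\rho'+\beta\sigma')\Big)\int_\Gamma m_\Omega\partial_n\mu\;w\cdot z_\Gamma=\tfrac12(\rho'-\beta\sigma')\int_\Gamma m_\Omega\partial_n\mu\;w\cdot z_\Gamma .$$

For $L>0$ this is the term in (4). For $L=0$ it vanishes by (H1), which is the stated purpose of the compatibility condition [1, Remark 4.4].

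Definition 4.1 of [1] prints $\rho'+\beta\sigma'$ here, and accordingly Theorem 4.2 there assumes $\rho'=-\beta\sigma'$ for $L=0$. The flux term in the Galerkin equations of [1, §6.1] agrees with ours. That definition also prints the convective term as $-\langle(\nabla u)j,z\rangle$, whereas the limit passages in [1, §§6.3, 7] use $\langle u\otimes j,\nabla z\rangle$, as we do. Section 6 shows that the statement with the printed sign is false for either convective term.

### Standard tools

We use the Sobolev, Rellich and trace theorems, Ehrling's lemma, the Arzelà–Ascoli theorem, the direct method, and the following textbook facts.

**(T1)** Korn's inequality: $\|u\|_{H^1}\le C(\|u\|+\|Du\|)$ for $u\in\mathbf V$. On $\Gamma$ it follows from the flat inequality. Indeed, in a $C^2$ parametrisation $x$, the components $w_i=w\cdot\partial_ix$ satisfy $\frac12(\partial_iw_k+\partial_kw_i)=\partial_ix\cdot(D_\Gamma w)\partial_kx+w\cdot\partial_{ik}x$.

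**(T2)** For $g\in L^2(\Omega)$, the solution $y\in H^1_0(\Omega)$ of $-\Delta y=g$ satisfies $\|y\|_{H^2(\Omega)}\le C\|g\|_{L^2(\Omega)}$ [12, Theorem 8.12].

**(T3)** Smooth, compactly supported solenoidal fields are dense in $\{v\in L^2(\Omega):\operatorname{div}v=0,\ v\cdot n=0\}$ [13, Theorem I.1.4]. Every mean-free function in $L^4(\Omega)$ is the divergence of a field in $W_0^{1,4}(\Omega)$ [14, Theorem III.3.1].

**(T4)** If a bounded sequence in $L^2$ converges a.e. in $[-\infty,\infty]$, then its limit lies in $L^2$ by Fatou's lemma, and the sequence converges weakly to it.

## 3. Three stationary lemmas

**Lemma 1.** *$V_L$ is dense in $L^2$, and $\mathbf Y$ is dense in $\mathbf H$.*

*Proof.* The space $V_L$ contains $C_c^\infty(\Omega)\times\{0\}$, and every $\xi\in H^1(\Gamma)$ is the surface part of an element of $V_L$. This proves the first claim.

By (T3), the closure of $\mathbf Y$ contains every $(v,0)\in\mathbf H$. Let $w$ be a tangential solenoidal $C^1$ field on $\Gamma$. Extend it to a $C^1$ field on $\overline\Omega$. The divergence of the extension is mean-free, so (T3) corrects the extension to a field $v$ with $(v,w)\in\mathbf Y$. Hence $(0,w)$ lies in the closure of $\mathbf Y$.

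It remains to approximate a tangential solenoidal $w\in L^2(\Gamma)$ by such $C^1$ fields. If $d=2$, then $w$ is a locally constant multiple of the unit tangent, so it is already $C^1$.

If $d=3$, cover $\Gamma$ by finitely many coordinate discs $U_i$, with a subordinate $C^2$ partition of unity $\vartheta_i$. On $U_i$ we have $w=n\times\nabla_\Gamma f_i$ for a stream function $f_i\in H^1(U_i)$. The differences $f_k-f_i$ are locally constant on overlaps. Put $f=\sum_i\vartheta_if_i$. On $U_k$,

$$w-n\times\nabla_\Gamma f=\sum_i(f_k-f_i)\,n\times\nabla_\Gamma\vartheta_i .$$

So this solenoidal field is $C^1$. Now approximate $f$ in $H^1(\Gamma)$ by $C^2$ functions. ∎

Fix a Lipschitz constant $\lambda>0$ for $W_2'$. Set $W_1'(s)=\pm\infty$ for $\pm s\ge1$. Each component of $W_1'$ is then a continuous map $\mathbb R\to[-\infty,\infty]$.

**Lemma 2.** *For each $f\in L^2$ there is a unique $\Phi=Sf\in V_K$ with $W_1'(\Phi)\in L^2$, and hence $|\Phi|<1$ a.e., such that*

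$$a(\Phi,\eta)+\langle\lambda\Phi+W_1'(\Phi),\eta\rangle=\langle f,\eta\rangle\qquad(\eta\in V_K).\tag{6}$$

*Moreover, $\|W_1'(Sf)\|\le C(1+\|f\|)$ and $\lambda\|Sf-Sg\|\le\|f-g\|$.*

*Proof.* Uniqueness and the Lipschitz bound follow by testing the difference of two equations with the difference of their solutions.

For existence, let $p$ and $q$ be the truncations of $F_1'$ and $G_1'$ at the levels $\pm k$. They are nondecreasing, Lipschitz on $\mathbb R$, and zero at $0$. They satisfy

$$|p(\alpha s)|\le\kappa(1+|q(s)|)\qquad(s\in\mathbb R).\tag{7}$$

This is trivial if $|q(s)|=k$, and otherwise it follows from (H3).

Replace $W_1'$ in (6) by $(p,q)$. The result is the Euler–Lagrange equation of a coercive convex $C^1$ functional on $V_K$, so it has a solution $\Phi_k=(\phi,\psi)$. With $r=f-\lambda\Phi_k$, it reads

$$a(\Phi_k,\eta)+\int_\Omega p(\phi)\eta_\Omega+\int_\Gamma q(\psi)\eta_\Gamma=\langle r,\eta\rangle\qquad(\eta\in V_K).\tag{8}$$

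Put $R=1+\|f\|$. Testing with $\Phi_k$ gives $\|\Phi_k\|_{H^1}+\|r\|\le CR$. We claim that, uniformly in $k$,

$$\|p(\phi)\|_{L^2(\Omega)}+\|q(\psi)\|_{L^2(\Gamma)}\le CR.\tag{9}$$

In each test below, the gradient terms are nonnegative by monotonicity, and we drop them.

*Case $K>0$.* Testing with $(0,q(\psi))$ gives $\|q(\psi)\|_{L^2(\Gamma)}\le CR$. Next test with $(p(\phi),0)$. By monotonicity and (7), the boundary term satisfies

$$\int_\Gamma(\phi-\alpha\psi)\,p(\phi)\ge\int_\Gamma(\phi-\alpha\psi)\,p(\alpha\psi)\ge-CR^2 .$$

This gives (9).

*Case $K=0$.* Let $\xi=p(\alpha\psi)/\alpha$, or $\xi=0$ if $\alpha=0$. Then $(p(\phi),\xi)\in V_K$, the function $\xi$ depends nondecreasingly on $\psi$, and $q(\psi)\xi\ge0$. Testing with this pair gives

$$\int_\Omega p(\phi)^2\le\int_\Omega r_\Omega\,p(\phi)+\int_\Gamma\big(|r_\Gamma|-|q(\psi)|\big)|\xi| .$$

The last integrand is positive only where $|q(\psi)|<|r_\Gamma|$. There it is at most $C(1+|r_\Gamma|)^2$, by (7). Hence $\|p(\phi)\|_{L^2(\Omega)}\le CR$.

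Let $y\in H_0^1(\Omega)$ solve $-\Delta y=r_\Omega-p(\phi)$. By (T2), $\|\partial_ny\|_{L^2(\Gamma)}\le CR$. Let $\Psi\in H^1(\Omega)$ be the harmonic extension of $\psi$. By (8), $\phi-y$ is harmonic with trace $\alpha\psi$, so $\phi=y+\alpha\Psi$. Green's formula for $y$ turns (8) into

$$\alpha\int_\Omega\nabla\Psi\cdot\nabla\eta_\Omega+\int_\Gamma\nabla_\Gamma\psi\cdot\nabla_\Gamma\eta_\Gamma+\int_\Gamma q(\psi)\eta_\Gamma=\int_\Gamma(r_\Gamma-\alpha\partial_ny)\,\eta_\Gamma .$$

The choice $\eta=(\alpha q(\Psi),q(\psi))\in V_K$ completes the proof of (9).

Along a subsequence, $\Phi_k\to\Phi$ weakly in $V_K$ and a.e. The truncated nonlinearities then converge a.e. to $W_1'(\Phi)$. By (9) and (T4), they converge weakly in $L^2$, and $\|W_1'(\Phi)\|\le CR$. Passing to the limit in (8) gives (6). ∎

For $\eta\in\mathcal C$ and $f\in L^2$, define

$$I(\eta)=\tfrac12a(\eta,\eta)+\tfrac\lambda2\|\eta\|^2+\int_XW_1(\eta)\ge0,\qquad I^*(f)=\sup_{\eta\in\mathcal C}\big(\langle f,\eta\rangle-I(\eta)\big).$$

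By (6) and convexity, the supremum is attained at $Sf$. Consequently

$$\langle Sf,g-f\rangle\le I^*(g)-I^*(f)\le\langle Sg,g-f\rangle .$$

Since $S$ is continuous, the convex function $I^*$ is $C^1$ on $L^2$, with gradient $S$.

Let $\mathcal C_0=\{\Phi\in\mathcal C:\Phi-\Phi_0\perp N\}$.

**Lemma 3.** *There are $\delta,C>0$ such that, for all $M\in V_L$, $g\in L^2$ and $\Phi\in\mathcal C_0$,*

$$I^*(M+g)-\langle M,\Phi\rangle\ge\delta\|M\|-C(1+|M|_L+\|g\|).\tag{10}$$

*In particular, if $S(M+g)\in\mathcal C_0$, then*

$$\|M\|_{H^1}\le C(1+|M|_L+\|g\|).\tag{11}$$

*Proof.* Let $Z\in N\setminus\{0\}$, and write $\operatorname{sign}Z=(s,\xi)$. This function is locally constant. Extend $\xi$ to $\tilde\xi\in H^1(\Omega)$ with $|\tilde\xi|\le1$. For $\vartheta\in C_c^\infty(\Omega;[0,1])$, the pair

$$\eta=\big(\vartheta s+(1-\vartheta)\alpha\tilde\xi,\ \xi\big)$$

lies in $\mathcal C$. It tends to $\operatorname{sign}Z$ in $L^2$ as $\vartheta\uparrow1$. So by (1), some $\eta\in\mathcal C$ satisfies $\langle Z,\eta-\Phi_0\rangle>0$.

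The unit sphere of $N$ is compact. Hence there are finitely many $\eta_i\in\mathcal C$ and a $\delta>0$ with

$$\max_i\,\langle Z,\eta_i-\Phi_0\rangle\ge\delta\|Z\|\qquad(Z\in N).$$

Here $\Phi_0$ may be replaced by any $\Phi\in\mathcal C_0$.

Now let $Z$ be the $L^2$-projection of $M$ onto $N$. Rellich's theorem gives, in the usual way, the Poincaré inequality $\|M-Z\|\le C|M|_L$. Since $|\eta_i|\le1$ and $|\Phi|\le1$,

$$
\begin{aligned}
I^*(M+g)-\langle M,\Phi\rangle&\ge\max_i\big(\langle M,\eta_i-\Phi\rangle+\langle g,\eta_i\rangle-I(\eta_i)\big)\\
&\ge\delta\|Z\|-C(1+\|M-Z\|+\|g\|).
\end{aligned}
$$

This proves (10). For $\Phi=S(M+g)$, the left side of (10) equals $\langle g,\Phi\rangle-I(\Phi)\le C\|g\|$. This proves (11). ∎

## 4. One time step

Let $h>0$, and let $\mathbf Y_*\subset\mathbf Y$ be any finite-dimensional subspace. Given $(\bar u,\bar\Phi)\in\mathbf H\times\mathcal C_0$, we seek $(u,\Phi,M)\in\mathbf Y_*\times\mathcal C_0\times V_L$. In this section we write

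$$\varrho=\varrho(\Phi),\qquad\bar\varrho=\varrho(\bar\Phi),\qquad j=\bar\varrho\bar u-\varrho'm(\bar\Phi)\nabla M .$$

We require, for all $Z\in V_L$, $\eta\in V_K$ and $z\in\mathbf Y_*$,

$$\tfrac1h\langle\Phi-\bar\Phi,Z\rangle=\langle\bar\Phi\bar u,\nabla Z\rangle-b_{\bar\Phi}(M,Z),\tag{12}$$

$$\langle M,\eta\rangle=a(\Phi,\eta)+\langle W_1'(\Phi)+W_2'(\bar\Phi)+\lambda(\Phi-\bar\Phi),\eta\rangle,\tag{13}$$

$$\tfrac1h\langle\varrho u-\bar\varrho\bar u,z\rangle=\langle u\otimes j,\nabla z\rangle+\omega\int_\Gamma[M]_\beta\,w\cdot z_\Gamma-c_{\bar\Phi}(u,z)-\langle\bar\Phi\nabla M,z\rangle.\tag{14}$$

**Proposition 4.** *This system has a solution, and it satisfies*

$$\|M\|_{H^1}+\|W_1'(\Phi)\|\le C(1+|M|_L),\tag{15}$$

$$E(u,\Phi)+(1-C_0h)\,h\,\big(b_{\bar\Phi}(M,M)+c_{\bar\Phi}(u,u)\big)\le E(\bar u,\bar\Phi).\tag{16}$$

*The constants $C$ and $C_0$ do not depend on $h$, $\mathbf Y_*$, $\bar u$ or $\bar\Phi$.*

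*Proof.* Let $\varrho_*>0$ and $m_*\in(0,1]$ be lower bounds for the densities and the mobilities.

**The phase field.** Put $g=\lambda\bar\Phi-W_2'(\bar\Phi)$, so that $\|g\|\le C$. On $V_L$ consider the convex $C^1$ functional

$$M\longmapsto\tfrac h2\,b_{\bar\Phi}(M,M)-h\langle\bar\Phi\bar u,\nabla M\rangle+I^*(M+g)-\langle M,\bar\Phi\rangle .$$

It is coercive, by (10) and the bound $b_{\bar\Phi}(M,M)\ge m_*|M|_L^2$. Let $M$ be a minimiser, and set $\Phi=S(M+g)$.

This definition of $\Phi$ is (13), and the Euler–Lagrange equation is (12). Taking $Z\in N$ in (12) shows that $\Phi\in\mathcal C_0$. Now (11) and Lemma 2 give (15).

**The velocity.** For $z\in\mathbf Y\subset L^\infty$, the function $Z=\frac12\varrho'|z|^2$ lies in $H^1$, and

$$[Z]_\beta=\tfrac12(\beta\sigma'-\rho')|z_\Gamma|^2 .$$

Thus $Z\in V_L$. This is the only place where the compatibility condition in (H1) is used.

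Insert this $Z$ in (12). The function $\bar\varrho-\varrho'\bar\Phi$ is constant on $\Omega$ and on $\Gamma$, and $\bar u$ is orthogonal to gradients. Also $(z\otimes j):\nabla z=\frac12\,j\cdot\nabla|z|^2$. We obtain

$$\tfrac1{2h}\langle\varrho-\bar\varrho,|z|^2\rangle=\langle z\otimes j,\nabla z\rangle+\omega\int_\Gamma[M]_\beta|z_\Gamma|^2 .\tag{17}$$

After multiplication by $h$, equation (14) is a square linear system

$$B(u,z)=\langle\bar\varrho\bar u-h\bar\Phi\nabla M,z\rangle\qquad(z\in\mathbf Y_*).$$

By (17),

$$B(z,z)=\tfrac12\langle\varrho+\bar\varrho,|z|^2\rangle+h\,c_{\bar\Phi}(z,z)\ge\varrho_*\|z\|^2 .$$

So the system has a solution $u$.

**The energy.** Taking $z=u$ gives

$$\tfrac12\int_X\Big(\varrho|u|^2-\bar\varrho|\bar u|^2+\bar\varrho|u-\bar u|^2\Big)+h\,c_{\bar\Phi}(u,u)=-h\langle\bar\Phi\nabla M,u\rangle .$$

Next take $\eta=\Phi-\bar\Phi$ in (13) and $Z=M$ in (12). Since $\eta\mapsto a(\eta,\eta)$ and $W_1$ are convex, and $W_2'$ is $\lambda$-Lipschitz,

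$$E_{\rm f}(\Phi)-E_{\rm f}(\bar\Phi)\le\langle M,\Phi-\bar\Phi\rangle=h\langle\bar\Phi\nabla M,\bar u\rangle-h\,b_{\bar\Phi}(M,M).$$

Add the two relations. As $|\bar\Phi|\le1$, the remaining coupling term satisfies

$$h\langle\bar\Phi\nabla M,\bar u-u\rangle\le\frac{\varrho_*}2\|u-\bar u\|^2+\frac{h^2}{2\varrho_*m_*}\,b_{\bar\Phi}(M,M).$$

This proves (16) with $C_0=1/(2\varrho_*m_*)$. ∎

## 5. Proof of the theorem

Since $\mathbf Y$ is separable, it has finite-dimensional subspaces $\mathbf Y_1\subset\mathbf Y_2\subset\cdots$ whose union is dense in the $W^{1,4}$ norm. Let $h=T/\ell$, with $\ell$ so large that $C_0h\le\frac12$. Starting from $(u_0,\Phi_0)$, apply Proposition 4 $\ell$ times with $\mathbf Y_*=\mathbf Y_\ell$.

Let $u_h,\Phi_h,M_h,j_h$ equal the output of the $k$-th step on $((k-1)h,kh]$. Set $(u_h,\Phi_h)=(u_0,\Phi_0)$ for $t\le0$. A bar now denotes the time shift, as in $\bar u_h(t)=u_h(t-h)$. We abbreviate $L^p(0,T;B)$ to $L^pB$, and pass to subsequences without relabelling.

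**Step 1: bounds.** Summing (16) gives, for every $t\in[0,T]$,

$$E(u_h(t),\Phi_h(t))+(1-C_0h)\int_0^t\big(b_{\bar\Phi_h}(M_h,M_h)+c_{\bar\Phi_h}(u_h,u_h)\big)\le E(u_0,\Phi_0).\tag{18}$$

Together with $|\Phi_h|\le1$, (T1) and (15), this yields

$$\sup_t\big(\|u_h(t)\|+\|\Phi_h(t)\|_{H^1}\big)+\|u_h\|_{L^2H^1}+\|M_h\|_{L^2H^1}+\|j_h\|_{L^2L^2}+\|W_1'(\Phi_h)\|_{L^2L^2}\le C.$$

The embedding $H^1\subset L^6$ gives

$$\|f\|_{L^4}\le C\|f\|^{1/4}\|f\|_{H^1}^{3/4}.\tag{19}$$

Hence $u_h$ is also bounded in $L^{8/3}L^4$.

Write $P_h(Z)$ and $Q_h(z)$ for the right sides of (12) and (14), regarded as functions of time. Then

$$
\begin{aligned}
|P_h(Z)|&\le C\big(1+\|M_h\|_{H^1}\big)\|Z\|_{H^1},\\
|Q_h(z)|&\le C\big(\|u_h\|_{L^4}\|j_h\|+\|M_h\|_{H^1}+\|u_h\|_{H^1}\big)\|z\|_{W^{1,4}} .
\end{aligned}
$$

So $P_h$ is bounded in $L^2V_L'$, and $Q_h$ is bounded in $L^{8/7}\mathbf Y'$.

Fix $Z\in V_L$ and $z\in\bigcup_\ell\mathbf Y_\ell$. Sum (12) and (14) up to the first grid point at or after $t$. By Hölder's inequality, for small $h$ and uniformly in $t$,

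$$
\begin{aligned}
\langle\Phi_h(t),Z\rangle&=\langle\Phi_0,Z\rangle+\int_0^tP_h(Z)+O(h^{1/2}),\\
\langle\varrho(\Phi_h(t))u_h(t),z\rangle&=\langle\varrho(\Phi_0)u_0,z\rangle+\int_0^tQ_h(z)+O(h^{1/8}).
\end{aligned}\tag{20}
$$

**Step 2: convergence at every time.** The integrals in (20) are bounded in $C^{1/8}[0,T]$. Apply the Arzelà–Ascoli theorem and a diagonal argument over countable dense sets of $Z$ and $z$. Along a subsequence, the left sides of (20) converge uniformly to continuous functions of $t$. By Lemma 1 and the uniform $L^2$ bounds, this holds for all $Z\in L^2$ and all $z\in\mathbf H$.

Thus $\Phi_h(t)$ has a weak $L^2$ limit $\Phi(t)$ for every $t$, and $\Phi$ is weakly continuous. By the $H^1$ bound,

$$\Phi_h(t)\to\Phi(t)\quad\text{weakly in }V_K\text{ and strongly in }L^2,\qquad \phi_h(t)|_\Gamma\to\phi(t)|_\Gamma\quad\text{in }L^2(\Gamma).$$

For the same reason, $\Phi\in C([0,T];L^2)\cap L^\infty V_K$. Also $\Phi(t)\in\mathcal C_0$.

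For $z\in\mathbf H$ let $\Lambda_t(z)=\lim_h\langle\varrho(\Phi_h(t))u_h(t),z\rangle$. By the Riesz theorem, there is exactly one $u(t)\in\mathbf H$ with

$$\langle\varrho(\Phi(t))u(t),z\rangle=\Lambda_t(z)\qquad(z\in\mathbf H).\tag{21}$$

Since $\varrho(\Phi_h(t))z\to\varrho(\Phi(t))z$ in $L^2$, every weak cluster point of the bounded sequence $u_h(t)$ satisfies (21). Therefore $u_h(t)\rightharpoonup u(t)$ for every $t$.

Likewise, if $t_i\to t$, every weak cluster point of $u(t_i)$ satisfies (21), because $\Phi$ and $t\mapsto\Lambda_t(z)$ are continuous. So $u\in C_w([0,T];\mathbf H)$. At $t=0$ we get $u(0)=u_0$ and $\Phi(0)=\Phi_0$.

**Step 3: convergence in space and time.** By Steps 1 and 2, $u_h\rightharpoonup u$ in $L^2\mathbf V$ and $\Phi_h\rightharpoonup\Phi$ in $L^2V_K$. Along a subsequence, $M_h\rightharpoonup M$ in $L^2V_L$.

For every $\varepsilon>0$, Ehrling's lemma gives

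$$\int_0^T\|u_h-u\|^2\le\varepsilon\int_0^T\|u_h-u\|_{H^1}^2+C_\varepsilon\int_0^T\|u_h-u\|_{(H^1)'}^2 .$$

The last integrand is bounded. It tends to $0$ for every $t$, since $L^2$ embeds compactly in $(H^1)'$. Hence $u_h\to u$ in $L^2L^2$, and by (19) also in $L^2L^4$.

By dominated convergence, $\Phi_h\to\Phi$ in $L^2L^2$, and the traces of $\phi_h$ converge in $L^2((0,T)\times\Gamma)$. Translation is continuous in $L^2$, so $\bar u_h$, $\bar\Phi_h$ and the traces of $\bar\phi_h$ have the same strong $L^2$ limits. We may assume that all these convergences also hold a.e.

All coefficients evaluated at $\bar\Phi_h$ now converge boundedly and a.e. Multiplication by them therefore preserves weak $L^2$ convergence. In particular, $j_h\rightharpoonup j$ in $L^2L^2$. Finally, (T4) gives $W_1'(\Phi_h)\rightharpoonup W_1'(\Phi)$ in $L^2L^2$, and so $|\Phi|<1$ a.e.

**Step 4: the equations.** By Step 3, (13) converges to (3).

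In (20), the convective term is $\langle j_h,(\nabla z)^{\mathsf T}u_h\rangle$. Its second factor converges strongly in $L^2L^2$, because $\nabla z\in L^4$. In the boundary flux term, $[M_h]_\beta$ converges weakly and $w_h\cdot z_\Gamma$ converges strongly in $L^2((0,T)\times\Gamma)$. Every other term is linear in a weakly convergent sequence, with a coefficient that converges boundedly and a.e.

So (20) converges to the time-integrated forms of (2) and (4). The limiting right sides obey the bounds of Step 1. Hence $\partial_t\Phi\in L^2V_L'$, and (4) extends by density to all $z\in\mathbf Y$.

**Step 5: the energy inequality.** Fix $t$. By Step 2,

$$\sqrt{\varrho(\Phi_h(t))}\,u_h(t)\rightharpoonup\sqrt{\varrho(\Phi(t))}\,u(t)\ \text{ in }L^2,\qquad\Phi_h(t)\rightharpoonup\Phi(t)\ \text{ in }V_K .$$

Also $\int_XW(\Phi_h(t))\to\int_XW(\Phi(t))$, since $W$ is continuous on $[-1,1]$.

The dissipation in (18) is a sum of squared $L^2$ norms of quantities such as $\sqrt{m(\bar\Phi_h)}\,\nabla M_h$. By Step 3, each converges weakly to the corresponding quantity for the limit. Weak lower semicontinuity turns (18) into (5). The theorem is proved. ∎

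## 6. The printed sign cannot be kept

This section is not used in the proof above. Let $\Omega$ be the unit disc, and take

$$K=\infty,\quad L=0,\quad \alpha=\beta=\gamma=m_\Omega=m_\Gamma=1,\quad \rho(s)=2+s,\quad\sigma(s)=2-s .$$

Let $F(s)=G(s)=\int_0^s\operatorname{artanh}$, with $W_2=0$. Let both viscosities equal a constant $\nu_0$. Take the initial data

$$u_0=(x^\perp,x^\perp),\qquad\Phi_0=(\tanh\tfrac12,\,0).$$

These data satisfy all printed hypotheses of [1, Theorem 4.2], including $\rho'=-\beta\sigma'$.

**Proposition 5.** *If $\nu_0$ is large enough, these data admit no weak solution in the sense of [1, Definition 4.1]. This holds whether the convective term is read as $-\langle(\nabla u)j,z\rangle$ or as $\langle u\otimes j,\nabla z\rangle$.*

*Proof.* Such a solution has the regularity stated in our theorem and satisfies (2), (3), and (5) for $t<T$. It also satisfies (4) for $z=u_0$, with $\omega=0$ and one of the two convective terms. Put

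$$R(t)=\int_0^t\big(\|\nabla M\|^2+2\nu_0\|Du\|^2\big),\qquad M_0=W'(\Phi_0)=(\tfrac12,0).$$

Note that $M_0\notin V_L$. Below, $C$ may depend on the solution but not on $t$.

By (T1) and the boundedness of $\|u(t)\|$, the right side of (4) with $z=u_0$ has modulus at most

$$C_1\|\nabla M\|\,\|Du\|+C(1+\|\nabla M\|+\|Du\|).$$

Here $C_1$ is an absolute constant, valid for both convective terms. If $\nu_0\ge2C_1^2$, Young's inequality gives

$$\big|\langle\varrho(\Phi(t))u(t)-\varrho(\Phi_0)u_0,u_0\rangle\big|\le\tfrac12R(t)+Ct .$$

By convexity,

$$\tfrac12\varrho|u|^2\ge\varrho\,u\cdot u_0-\tfrac12\varrho|u_0|^2,\qquad E_{\rm f}(\Phi)-E_{\rm f}(\Phi_0)\ge\langle M_0,\Phi-\Phi_0\rangle .$$

Inserting these three bounds in (5) gives

$$\big\langle M_0-\tfrac12\varrho'|u_0|^2,\ \Phi(t)-\Phi_0\big\rangle\le-\tfrac12R(t)+Ct.\tag{22}$$

Next we use the chain rule [15, Lemme 3.3]. It concerns a proper convex lower semicontinuous functional on a Hilbert space, and an $H^1$ curve along which the functional has a square-integrable subgradient. The functional is then absolutely continuous along the curve, and its derivative is the pairing of that subgradient with the velocity of the curve.

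Apply this in $V_L'$ to $E_{\rm f}$, extended by $+\infty$ outside $\mathcal C$. It is lower semicontinuous because its sublevel sets are compact in $L^2$. By (3), $M(t)$ is a subgradient at $\Phi(t)$. With (2), we get

$$\langle M_0,\Phi(t)-\Phi_0\rangle\le E_{\rm f}(\Phi(t))-E_{\rm f}(\Phi_0)=\int_0^t\big(\langle\Phi u,\nabla M\rangle-\|\nabla M\|^2\big)\le Ct.\tag{23}$$

The function $Z=2M_0-\frac12\varrho'|u_0|^2=(1-\frac12|x|^2,\frac12)$ belongs to $V_L$. So (2) gives

$$\langle Z,\Phi(t)-\Phi_0\rangle\ge-\tfrac14R(t)-Ct .$$

Comparing this with the sum of (22) and (23), we find $R(t)\le Ct$.

Hence there are times $t_i\downarrow0$ at which (3) holds and $\|\nabla M(t_i)\|\le C$. At these times, $\Phi(t_i)=S(M(t_i)+\lambda\Phi(t_i))\in\mathcal C_0$. Lemmas 2 and 3 do not involve the densities, so (11) bounds $M(t_i)$ in $V_L$. A subsequence converges weakly in $V_L$, and strongly in $L^2$, to some $M_*\in V_L$.

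Continuity of $S$ gives $\Phi_0=S(M_*+\lambda\Phi_0)$. By (6), this means $M_*=M_0$. But $M_0\notin V_L$, a contradiction. ∎
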